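\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{\textbf{Flag triangulations, local $h$-polynomials and vertex links in flag spheres}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dD}{\mathcal{D}}
\newcommand{\eE}{\mathcal{E}}
\newcommand{\gG}{\mathcal{G}}
\newcommand{\lL}{\mathcal{L}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\sd}{\mathrm{sd}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\sm}{\smallsetminus}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\maketitle

\begin{abstract}
Athanasiadis proved that the local $h$-polynomial of the $r$th edgewise subdivision of the barycentric subdivision of the simplex is $\gamma$-nonnegative. This is extended here to every flag triangulation which refines the barycentric subdivision and, more generally, to every flag triangulation in which adjacent vertices have comparable carriers. The barycentric subdivision is shown to minimize all local $\gamma$-coefficients in this class. The main step is a proof of the Link Conjecture of Chudnovsky and Nevo: the $\gamma$-vector of a flag homology sphere dominates that of each of its vertex links. This strengthens Gal's conjecture, recently proven by Choi.
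\end{abstract}

\section{Introduction and results}
\label{sec:intro}

Let $\Gamma$ be a (finite, geometric) triangulation of the simplex $2^V$ on an $n$-element set $V$, and let $\Gamma_F$ be its restriction to the face $F \subseteq V$. Stanley's local $h$-polynomial \cite{Sta92}
\[ \ell_V(\Gamma,x) \ = \ \sum_{F \subseteq V} (-1)^{n-|F|}\, h(\Gamma_F,x) \]
measures the contribution of $\Gamma$ to the $h$-polynomial of any triangulation in which it occurs. Its coefficients are nonnegative and symmetric, so that one may write
\[ \ell_V(\Gamma,x) \ = \ \sum_{i=0}^{\lfloor n/2 \rfloor} \xi_i(\Gamma)\, x^i (1+x)^{n-2i}. \]
A polynomial which has such an expansion with nonnegative coefficients is called $\gamma$-nonnegative, with center $n/2$. Athanasiadis \cite[Conjecture~5.4]{Ath12} conjectured that $\ell_V(\Gamma,x)$ has this property whenever $\Gamma$ is flag. He verified the conjecture for the $r$th edgewise subdivision $\sd(2^V)^{\langle r \rangle}$ of the barycentric subdivision $\sd(2^V)$, as follows; the case $r=1$ appears in \cite{AS12}.

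\begin{theorem}[{\cite[Theorem~1.2]{Ath14}}] \label{thm:old}
For all positive integers $n,r$, the polynomial $\ell_V(\sd(2^V)^{\langle r \rangle},x)$ is $\gamma$-nonnegative. Its coefficient $\xi_i$ counts the colored permutations in $\ZZ_r \wr \mathfrak{S}_n$ which end in a letter of color zero and have $i$ descending runs, each of size at least two.
\end{theorem}

This polynomial was later shown to be real-rooted \cite{BS21,GS20}. The conjecture has also been verified for barycentric subdivisions of regular cell decompositions of the simplex \cite{JMS19}, and real-rootedness holds for barycentric subdivisions of triangulations \cite{Ath24}; see \cite{Ath22} for antiprism triangulations. Each of these results concerns triangulations which are produced by a specific rule. Our first main result needs no such rule.

The \emph{carrier} of a face of $\Gamma$ is the smallest face of $2^V$ which contains it. We call $\Gamma$ \emph{nested} if the carriers of the two endpoints of each edge are comparable under inclusion. Every triangulation which refines $\sd(2^V)$ is nested, since the carriers of the points of a simplex of $\sd(2^V)$ form a chain. This applies, in particular, to the flag triangulation $\sd(2^V)^{\langle r \rangle}$. The barycentric subdivision of any polyhedral subdivision of $2^V$ is nested as well.

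\begin{theorem} \label{thm:local}
Let $V$ be a nonempty $n$-element set. For every nested flag triangulation $\Gamma$ of $2^V$, the polynomial $\ell_V(\Gamma,x)$ is $\gamma$-nonnegative. More precisely,
\[ \xi_i(\Gamma) \ \ge \ \xi_i(\sd(2^V)) \qquad \text{for } 0 \le i \le \lfloor n/2 \rfloor. \]
Equality holds for all $i$ if and only if every nonempty set $F \subseteq V$ with $|F| \ne n-1$ is the carrier of exactly one vertex of $\Gamma$.
\end{theorem}

We do not settle the conjecture for triangulations which are not nested. A weaker inequality, valid for all flag triangulations, is given in Section~\ref{sec:rem}.

Theorem~\ref{thm:local} will follow from a result about spheres. Homology will always be taken over the field with two elements, so our homology spheres include all integral homology spheres and all triangulated spheres. The $h$-polynomial of an $(n-1)$-dimensional homology sphere $K$ can be written as $\sum_i \gamma_i(K)\, x^i(1+x)^{n-2i}$. Gal \cite{Ga05} conjectured that $\gamma_i(K) \ge 0$ when $K$ is flag, and this was recently proven by Choi \cite[Theorem~1.2]{Ch26}. Our second main result is the stronger Link Conjecture of Chudnovsky and Nevo \cite{CN20}.

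\begin{theorem} \label{thm:link}
For every flag homology sphere $K$, every vertex $u$ of $K$ and every $i$,
\[ \gamma_i(K) \ \ge \ \gamma_i(\lk_K(u)). \]
\end{theorem}

Gal's inequalities follow by induction on the dimension. The following form of Theorem~\ref{thm:link} was conjectured by Athanasiadis \cite{Ath22}, who pointed out its equivalence to the Link Conjecture and its relevance to local $h$-polynomials.

\begin{corollary} \label{cor:theta}
Let $\Delta$ be an $(n-1)$-dimensional flag homology ball whose boundary $\partial\Delta$ is an induced subcomplex. Then $\theta(\Delta,x) := h(\Delta,x) - h(\partial\Delta,x)$ is $\gamma$-nonnegative, with center $n/2$.
\end{corollary}

The proof of Theorem~\ref{thm:link} builds on Choi's work. We quote from it one vanishing theorem for the cohomology of right-angled Coxeter groups, and we adapt his squaring argument to face rings. We then realize the differences $\gamma_i(K) - \gamma_i(\lk_K(u))$ by a complex of modules over a polynomial ring and establish their nonnegativity by a method of Eisenbud and Schreyer \cite{ES09}. The main new idea lies in the construction of this complex. One of the natural variables fails to act on it and is replaced by an operator of square zero.

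\medskip
Section~\ref{sec:pre} contains background material and the squaring argument. Section~\ref{sec:pos} proves the positivity criterion. Theorems~\ref{thm:link} and~\ref{thm:local} are proven in Sections~\ref{sec:link} and~\ref{sec:local}, respectively. Further consequences and open problems are collected in Section~\ref{sec:rem}.

\section{Flag spheres and Coxeter groups}
\label{sec:pre}

This section fixes notation, states Choi's vanishing theorem and draws from it the consequence which we need. We write $\FF$ for the field with two elements. Unmarked tensor products are over $\FF$, and $[f,g] = fg+gf$.

\subsection{Face enumeration}

For an $(n-1)$-dimensional simplicial complex $K$ we set
\[ f(K,s) = \sum_{F \in K} s^{|F|}, \qquad h(K,x) = \sum_{F \in K} x^{|F|}(1-x)^{n-|F|}. \]
The complex $K$ is \emph{flag} if every set of pairwise adjacent vertices is a face. It is a \emph{homology sphere} if the link $\lk_K(F)$ of every face $F$, including the empty one, has the homology over $\FF$ of a sphere of dimension $n-1-|F|$. Both properties are inherited by links. For a homology sphere, the definition of the $\gamma_i(K)$ is equivalent to
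\begin{equation} \label{eq:fgamma}
f\Big(K,\frac{t-1}{2}\Big) \ = \ \sum_i 4^{-i}\, \gamma_i(K)\, (t^2-1)^i\, t^{n-2i}.
\end{equation}
The \emph{face ring} $\FF[K]$ is the quotient of the polynomial ring in variables $x_v$, one for each vertex, by the monomials whose support is not a face.

\subsection{Choi's vanishing theorem}

For the rest of this section, $K$ is a flag homology sphere of dimension $n-1 \ge 0$. Let $W$ be the group generated by involutions $s_v$, one for each vertex of $K$, subject to the relations $s_vs_w = s_ws_v$ for adjacent $v,w$. Setting $y_v = 1+s_v$, we see that an $\FF W$-module is a vector space with operators $y_v$ of square zero which commute for adjacent vertices.

The commutator subgroup $W'$ has finite index in $W$ and embeds in a right-angled Artin group. Its group algebra $\FF W'$ embeds in a division ring $\dD$, called its \emph{Hughes-free division ring}, which is unique up to isomorphism over $\FF W'$; see \cite[Sections~2--3]{Ch26}. By uniqueness, every automorphism of $W'$ extends to $\dD$. The only other property of $\dD$ which we need is the following. It is established in the proof of \cite[Proposition~4.5]{Ch26}, which applies to $W'$ by \cite[Lemma~4.6]{Ch26}.

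\begin{theorem}[\cite{Ch26}] \label{thm:choi}
Let $W'$ act diagonally on $\dD \otimes \dD$ by left multiplication. Then $H^j(W';\dD \otimes \dD) = 0$ for $j<n$.
\end{theorem}

For an $\FF W$-module $M$ we consider the cochain complex
\[ C(M) = \FF[K] \otimes M \otimes M, \qquad \delta = \sum_v x_v \otimes (y_v \otimes 1 + 1 \otimes y_v), \]
graded by the degree in $\FF[K]$. We call an $(\FF W,\dD)$-bimodule $M$ \emph{admissible} if it has finite, positive dimension over $\dD$ and
\begin{itemize}
\item[(A1)] $M$ is free over $\dD[y_v : v \in F]/(y_v^2 : v \in F)$ for every $F \in K$;
\item[(A2)] $H^j(C(M)) = 0$ for $j<n$.
\end{itemize}

\begin{proposition} \label{prop:adm}
The bimodule $M_0 = \FF W \otimes_{\FF W'} \dD$ is admissible. So is every nonzero bimodule which has a finite filtration with quotients isomorphic to $M_0$.
\end{proposition}

\begin{proof}
The space $M_0$ is the direct sum of the lines $g \otimes \dD$, indexed by the cosets in $W/W'$. For $F \in K$, the group generated by the $s_v$ with $v \in F$ embeds in $W/W'$ and hence permutes these lines freely. This proves (A1).

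The polyhedral product $(\mathbb{RP}^\infty,*)^K$ is a classifying space for $W$ \cite[Section~3]{PV16}. Its cellular cochain complex with coefficients in an $\FF W$-module $U$ is $\FF[K] \otimes U$, with differential $\sum_v x_v \otimes (1+s_v)$. For the diagonal action on $U = M_0 \otimes M_0$, the map
\[ x^\ba \otimes m \otimes m' \ \mapsto \ x^\ba \otimes \Big(\prod_v s_v^{a_v}\Big) m \otimes m' \]
is an isomorphism from $C(M_0)$ to this complex. Shapiro's lemma now gives
\[ H^j(C(M_0)) \ \cong \ H^j(W;M_0 \otimes M_0) \ \cong \ H^j(W';\dD \otimes M_0). \]
Each summand $g \otimes \dD$ of $M_0$ is isomorphic to $\dD$ as an $\FF W'$-module, since conjugation by $g$ extends to $\dD$. Thus (A2) follows from Theorem~\ref{thm:choi}.

For the last statement, note that extensions of free modules are free and that $C(M)$ has a finite filtration with quotients isomorphic to $C(M_0)$.
\end{proof}

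\subsection{A squaring lemma}

Let $M$ be admissible. For a subcomplex $\Delta$ of $K$, let $\Omega(\Delta)$ be the quotient of the commutative polynomial ring over $\FF$ in variables $x_v,e_v$, where $v$ runs through the vertices of $K$, by the squares $e_v^2$ and by the monomials whose support is not in $\Delta$. It has a basis of monomials $e_Fx^\ba$, where $e_F = \prod_{v \in F} e_v$ and the \emph{support} $F \cup \{v : a_v>0\}$ is a face of $\Delta$. We consider the cochain complex
\[ X(\Delta) = \Omega(\Delta) \otimes M, \qquad \omega = \sum_v x_v \otimes y_v. \]
The \emph{weight} of $e_Fx^\ba \otimes m$ is $|F| + 2|\ba|$, so that $\omega$ raises weight by two. Writing $x_F = \prod_{v \in F} x_v$, we define a bilinear map $X(K) \times X(K) \to C(M)$ by
\[ \langle e_Fx^\ba \otimes m,\ e_Gx^\bb \otimes m' \rangle \ = \
\begin{cases} x_F\, x^{\ba+\bb} \otimes m \otimes m', & \text{if } F=G, \\ 0, & \text{otherwise.} \end{cases} \]
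The operator $\rho_v = x_v\, \partial/\partial e_v$ preserves supports and hence acts on each $X(\Delta)$. Checking on monomials, we find that for $\alpha,\beta \in X(K)$
\begin{align}
\delta\langle \alpha,\beta \rangle &= \langle \omega\alpha,\beta \rangle + \langle \alpha,\omega\beta \rangle, \label{eq:leibniz} \\
\langle e_v\alpha,\beta \rangle &= \langle \alpha,\rho_v\beta \rangle. \label{eq:adjoint}
\end{align}

The next lemma adapts the argument of \cite[Proposition~4.4]{Ch26}. The borderline case $d=n$ will be essential. It is an anisotropy statement, similar in spirit to that of Papadakis and Petrotou \cite{PP20}.

\begin{lemma} \label{lem:square}
Let $\beta \in X(K)$ be a cocycle of weight $d \le n$. If $\langle \beta,\beta \rangle$ is a coboundary, then so is $\beta$. In particular, $X(K)$ has no cohomology in weights less than $n$.
\end{lemma}

\begin{proof}
Let $\tau$ be the involution of $C(M)$ which exchanges the two copies of $M$. It commutes with $\delta$ and satisfies $\tau\langle \alpha,\beta \rangle = \langle \beta,\alpha \rangle$. The map $m \mapsto m \otimes m$ is an isomorphism from $M$ to the quotient of the $\tau$-invariants of $M \otimes M$ by the image of $1+\tau$. Moreover, each monomial of $\FF[K]$ can be written uniquely as $x_Fx^{2\ba}$. Hence there is a linear map $\Phi$ from the $\tau$-invariants of $C(M)$ to $X(K)$, taking degree $d$ to weight $d$, such that
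\[ \Phi(\langle \alpha,\alpha \rangle) = \alpha, \qquad \ker\Phi = (1+\tau)\,C(M). \]
If $g$ is invariant, then $\delta g = (1+\tau)\sum_v (x_v \otimes y_v \otimes 1)\,g$, so that $\Phi(\delta g)=0$.

We claim that every invariant coboundary $c$ of degree $d \le n$ has the form
\begin{equation} \label{eq:claim}
c \ = \ \langle \omega\alpha,\omega\alpha \rangle + \delta g, \qquad \text{with $\alpha \in X(K)$ and $g$ invariant.}
\end{equation}
Note that (\ref{eq:claim}) implies $\Phi(c) = \omega\alpha$. We use induction on $d$, the case $d \le 0$ being trivial. Write $c = \delta b$. Then $c' = (1+\tau)b$ is an invariant cocycle of degree $d-1<n$, and hence a coboundary by (A2). By induction, $c' = \langle \omega\alpha',\omega\alpha' \rangle + \delta g'$ with $g'$ invariant. Since $\omega\alpha' = \Phi(c') = 0$, we have $c' = \delta g'$. Write $g' = \langle \alpha,\alpha \rangle + (1+\tau)f$, where $\alpha = \Phi(g')$, and set
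\[ g \ = \ b + \langle \alpha,\omega\alpha \rangle + \delta f. \]
By (\ref{eq:leibniz}) we have $(1+\tau)g = c' + \delta g' = 0$ and $\delta g = c + \langle \omega\alpha,\omega\alpha \rangle$. This proves the claim.

Applying the claim to $c = \langle \beta,\beta \rangle$ gives $\beta = \Phi(c) = \omega\alpha$. The last statement follows because, for $d<n$, the cocycle $\langle \beta,\beta \rangle$ is a coboundary by (A2).
\end{proof}

\section{A positivity criterion}
\label{sec:pos}

This section proves the inequality which will be applied to $\gamma$-coefficients. It is an instance of the pairing between free complexes and supernatural sheaves, due to Eisenbud and Schreyer \cite{ES09} and Eisenbud and Erman \cite{EE17}. We give a direct proof, since our coefficients lie in a division ring.

Let $A$ be a polynomial ring over $\FF$ in $\nu$ variables of degree one. By a \emph{module} we mean here a graded right $\dD \otimes A$-module. Dimensions and Hilbert series are taken over $\dD$. For a complex $\eE$ of modules, let $B^j_i(\eE)$ be the degree $i$ component of $H^j(\eE \otimes^{\mathbf{L}}_A \FF)$. The derived tensor product may be computed with the Koszul complex on the variables of $A$.

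\begin{proposition} \label{prop:pos}
Let $\eE$ be a cochain complex of modules with finitely generated total cohomology. Assume the following:
\begin{itemize}
\item[{\rm (a)}] for each $j$, the support of $H^j(\eE)$ in $\mathrm{Spec}(A)$ lies in a finite union of linear subspaces of codimension at least $j$;
\item[{\rm (b)}] $B^j_i(\eE) = 0$ unless $j \ge 0$ and $i+2j \ge n$;
\item[{\rm (c)}] for some rational numbers $c_k$,
\[ (1-t)^\nu \sum_j (-1)^j\, \Hilb(H^j(\eE),t) \ = \ \sum_{k=0}^{\lfloor n/2 \rfloor} c_k\, (t^2-1)^k\, t^{n-2k}. \]
\end{itemize}
Then $c_k \ge 0$ for every $k$.
\end{proposition}

\begin{proof}
The ring $\dD \otimes A$ is noetherian and has finite global dimension. Hence $\eE$ is quasi-isomorphic to a bounded minimal complex $\gG$ of finitely generated free modules, with $\gG^j = \bigoplus_i B^j_i \otimes A(-i)$ and $B^j_i = B^j_i(\eE)$. The left-hand side of (c) is equal to $\sum_{i,j} (-1)^j \dim(B^j_i)\, t^i$.

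Fix $k$ and let $T = (\PP^1)^k$. We write $\oO(1)$ for the line bundle of multidegree $(1,\dots,1)$. Assign a general section of $\oO(1)$ to each variable of $A$; we work over a finite extension $\FF'$ of $\FF$, large enough for this purpose. Since $\oO(1)$ is base-point free, we may assume that the equations of each codimension $q$ subspace which occurs in (a) define a subset of $T$ of dimension at most $k-q$ (empty, if $q>k$). Substituting the sections in the differential of $\gG$ gives a complex $\gG_T$ of quasi-coherent sheaves with a $\dD$-action, where $\gG_T^j = \bigoplus_i B^j_i \otimes \oO(-i)$. Let $\lL$ be the line bundle of multidegree
\[ (n-1,\ n-3,\ \dots,\ n-2k+1). \]
We will show that the hypercohomology of $\gG_T \otimes \lL$ is concentrated in degree $k$.

Locally on $T$, the complex $\gG_T$ is obtained from $\gG$ by base change. A bounded complex of flat modules which is exact in all degrees $\ge j$ remains so after base change. Thus, by (a), the $j$th cohomology sheaf of $\gG_T \otimes \lL$ is supported on a closed set of dimension at most $k-j$. Hence the hypercohomology vanishes in degrees greater than $k$.

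Suppose next that $B^j_i \ne 0$ and $j<k$. By (b), the last $k-j$ entries of the multidegree of $\lL(-i)$ are negative. The K\"unneth formula gives $H^q(T,\lL(-i)) = 0$ for $q<k-j$. Hence the hypercohomology also vanishes in degrees less than $k$.

Computing its Euler characteristic and dividing by $[\FF':\FF]$, we conclude that
\[ (-1)^k \sum_{i,j} (-1)^j \dim(B^j_i) \prod_{q=0}^{k-1} (n-2q-i) \ \ge \ 0. \]
The linear functional $t^i \mapsto \prod_{q=0}^{k-1}(n-2q-i)$ takes $t^{n-2j}$ to $2^k k! \binom{j}{k}$. It therefore takes $(t^2-1)^l\, t^{n-2l}$ to $2^k k! \sum_j (-1)^j \binom{l}{j}\binom{j}{k}$, which equals $(-1)^k 2^k k!$ if $l=k$ and zero otherwise. By (c), the last inequality reads $2^k k!\, c_k \ge 0$.
\end{proof}

\section{Vertex links and proof of Theorem~\ref{thm:link}}
\label{sec:link}

Throughout this section, $K$ is an $(n-1)$-dimensional flag homology sphere and $u$ is a vertex of $K$. We set $L = \lk_K(u)$, denote by $\Delta$ the subcomplex of faces which do not contain $u$, and let $N$ be the set of vertices of $\Delta$ not adjacent to $u$. Since $K$ is flag, a face of $\Delta$ belongs to $L$ if and only if it is disjoint from $N$.

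\begin{lemma} \label{lem:acyclic}
For every $F \in \Delta$, the complex $\{G \subseteq N : F \cup G \in \Delta\}$ has vanishing reduced cohomology. In particular, it has at least one vertex.
\end{lemma}

\begin{proof}
If $F$ meets $N$, then this complex is a cone. Otherwise $F \in L$, and it is the subcomplex of the homology sphere $\lk_K(F)$ induced on the vertices in $N$. The subcomplex induced on the remaining vertices is a cone with apex $u$, so the result follows by Alexander duality.
\end{proof}

\subsection{The complex $\eE$}

Let $\Lambda = \FF[\eta_w : w \in N]/(\eta_w^2 : w \in N)$ and $M = M_0 \otimes \Lambda$. We let $y_w$ act on $M$ as $y_w \otimes 1 + 1 \otimes \eta_w$ for $w \in N$, and $y_v$ act as $y_v \otimes 1$ for $v \notin N$. Then $M$ is admissible by Proposition~\ref{prop:adm}; we set $\mu = \dim_\dD(M)$.

For $w \in N$, let $p_w = 1 \otimes \partial/\partial\eta_w$. These operators commute with each other and have square zero. Moreover, $[p_w,y_w] = 1$ and $[p_w,y_v] = 0$ for $v \ne w$. We set
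\[ p = \sum_{w \in N} p_w, \qquad e = \sum_{w \in N} e_w, \qquad \rho = \sum_{w \in N} \rho_w. \]
Since $p^2=0$ and $[p,y_w]=1$ for $w \in N$, we have $\ker(p) = pM$. This space has dimension $\mu/2$.

Let $S$ be the polynomial ring over $\FF$ in variables $\lambda_v$, one for each vertex of $\Delta$. On $X(\Delta) \otimes S$ we consider the operators
\[ D \ = \ \omega + \sum_v \lambda_v\rho_v, \qquad \zeta \ = \ e + \sum_{w \in N} \lambda_wp_w. \]
Each of them is a sum of commuting operators of square zero, so $D^2 = \zeta^2 = 0$. Moreover,
\[ [\zeta,D] \ = \ \sum_{w \in N} \lambda_w \big( [e_w,\rho_w] + [p_w,\omega] \big) \ = \ \sum_{w \in N} \lambda_w (x_w+x_w) \ = \ 0. \]
The \emph{cohomological degree} $j$ is the degree in the $x_v$, the \emph{internal degree} $i$ is the total degree in the $e_v$ and $\lambda_v$, and the \emph{weight} is $i+2j$. The operator $D$ raises $j$ by one and preserves $i$, while $\zeta$ raises $i$ by one and preserves $j$.

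Fix $w_0 \in N$ and set $z = \lambda_{w_0}$. Let $S'$ be the subring of $S$ generated by the $\lambda_v$ for $v \notin N$ and the $\lambda_w+z$ for $w \in N$, so that $S = S'[z]$. Let $Y$ be the kernel of the restriction map $X(\Delta) \to X(L)$. It is spanned by the tensors whose monomial has support meeting $N$. We define
\[ \eE \ = \ (Y \otimes S) \ \oplus \ (\Omega(L) \otimes \ker(p) \otimes S') \ \subseteq \ X(\Delta) \otimes S. \]
Thus $\eE$ consists of the elements whose restriction to $L$ lies in $\Omega(L) \otimes \ker(p) \otimes S'$.

On $X(L) \otimes S$, the operator $D$ commutes with $p$ and has coefficients in $S'$, while $\zeta$ acts as $zp + \sum_{w \in N} (\lambda_w+z)p_w$. Hence $\eE$ is stable under $D$, $\zeta$ and $S'$, although not under $z$. Let $A$ be the polynomial ring obtained by adjoining one new variable to $S'$, and let this variable act as $\zeta$. Then $(\eE,D)$ is a complex of modules in the sense of Section~\ref{sec:pos}, graded by internal degree. The rings $A$ and $S$ have the same number $\nu$ of variables.

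\begin{proposition} \label{prop:support}
The complex $\eE$ has finitely generated total cohomology and satisfies conditions {\rm (a)} and {\rm (c)} of Proposition~\ref{prop:pos}, with
\[ c_k \ = \ \mu\, 4^{-k}\, (\gamma_k(K) - \gamma_k(L)). \]
\end{proposition}

\begin{proof}
We filter $\eE$, as a complex over $S'$, by the size of the support of the monomials of $\Omega(\Delta)$. The associated graded complex is a direct sum of complexes $\eE_G$, one for each support $G \in \Delta$, with differential $\sum_{v \in G} (x_vy_v + \lambda_v\rho_v)$.

Consider first a single vertex $v$ and the complex
\[ I_v \otimes \FF[y_v]/(y_v^2) \otimes \FF[\lambda_v] \]
with differential $x_vy_v + \lambda_v\rho_v$, where $I_v$ is the ideal of $\FF[x_v,e_v]/(e_v^2)$ generated by $x_v$ and $e_v$. Over $\FF[\lambda_v]$, it has basis $e_v,\ e_vy_v$ in cohomological degree zero and basis $x_v^j \cdot \{1,\ y_v,\ e_v,\ e_vy_v\}$ in degree $j \ge 1$. The differential is $x_v$ times the map
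\[ 1 \mapsto y_v, \qquad y_v \mapsto 0, \qquad e_v \mapsto e_vy_v + \lambda_v, \qquad e_vy_v \mapsto \lambda_vy_v. \]
The kernel and the image of this map are both spanned by $y_v$ and $e_vy_v+\lambda_v$. It follows that the cohomology is one-dimensional over $\FF$, spanned by the class of $x_vy_v$, and is annihilated by $\lambda_v$.

By (A1) and the K\"unneth formula, for $G \notin L$ the cohomology of $\eE_G$ is concentrated in degree $|G|$. There it is a direct sum of $2^{-|G|}\mu$ copies of $\dD \otimes S/(\lambda_v : v \in G)$, generated in internal degree zero. For $G \in L$, the space $\ker(p)$ is a direct sum of copies of $M_0$ as far as the $y_v$ with $v \in G$ are concerned. So the same description holds with $\mu/2$ and $S'$ in place of $\mu$ and $S$.

All these modules are finitely generated over $\dD \otimes S'$, since $S'$ surjects onto $S/(\lambda_w)$ for $w \in N$. The module attached to $G$ is annihilated by the $\lambda_v$ with $v \in G \sm N$ and by the $\lambda_w+\lambda_{w'}$ with $w,w' \in G \cap N$. These span a space of linear forms in $S'$ of dimension at least $|G|-1$. Now $H^j(\eE)$ is a subquotient of the direct sum of the modules with $|G|=j$, and it is also annihilated by $\zeta^2$. This proves finite generation and condition (a).

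Finally, set $s = (t-1)/2$. The left-hand side of (c) is equal to
\[ \mu \sum_{G \in \Delta \sm L} s^{|G|} + \frac{\mu}{2}\,(1-t) \sum_{G \in L} s^{|G|} \ = \ \mu\, \big( f(K,s) - t f(L,s) \big), \]
where we have used $f(K,s) = f(\Delta,s) + s f(L,s)$. The proof follows from (\ref{eq:fgamma}), applied to $K$ and $L$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:link}}

It remains to verify condition (b). The complex $\eE$ is free over $S'$. Setting the variables of $S'$ equal to zero gives the complex
\[ E \ = \ Y[z] \ \oplus \ (\Omega(L) \otimes \ker(p)) \ \subseteq \ X(\Delta)[z], \]
on which $D = \omega + z\rho$ and $\zeta = e + zp$. We write $H(\,\cdot\,)_{[d]}$ for cohomology in weight $d$. Since $x_u$ annihilates $Y$, we may also view $(Y,\omega)$ as a subcomplex of $X(K)$.

\begin{lemma} \label{lem:Y}
The map $H(Y,\omega)_{[d]} \to H(X(K),\omega)_{[d]}$ is injective for $d \le n$. Moreover, $H(Y[z],D)_{[d]} = 0$ for $d<n$.
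\end{lemma}

\begin{proof}
Since $K$ is flag, $X(K)/Y$ is spanned by the tensors whose support lies in the closed star of $u$. It is the direct sum of two complexes, according to whether $e_u$ occurs or not. The first is a direct summand of $X(K)$. The second is isomorphic to the first under multiplication by $e_u$, which raises weight by one. By Lemma~\ref{lem:square}, $X(K)/Y$ has no cohomology in weights at most $n-2$. The connecting homomorphism raises weight by two, so the first statement follows.

Using Lemma~\ref{lem:square} again, we see that $(Y,\omega)$ has no cohomology in weights less than $n$. The second statement follows by filtering $Y[z]$ by the powers of $z$; this filtration is finite in each weight.
\end{proof}

\begin{lemma} \label{lem:exact}
The operator $e$ is exact on $X(\Delta)$, meaning that its kernel equals its image. The operator $\zeta$ is exact on $E$, and $Z := \zeta E$ is contained in $Y[z]$.
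\end{lemma}

\begin{proof}
Fix a monomial $e_Fx^\ba$ of $\Omega(\Delta)$ with $F \cap N = \varnothing$. The nonzero monomials $e_Ge_Fx^\ba$ with $G \subseteq N$ span, with the differential $e$, the augmented cochain complex of one of the complexes of Lemma~\ref{lem:acyclic}. This proves the first statement. Filtering by the powers of $z$ then shows that $\zeta$ is exact on $X(\Delta)[z]$.

Let $\pi : X(\Delta)[z] \to X(L)[z]$ be the restriction map. Since $\pi\zeta = zp\,\pi$, we have $\zeta E \subseteq Y[z]$. Suppose that $\beta \in E$ and $\zeta\beta=0$, and write $\beta = \zeta b$ with $b \in X(\Delta)[z]$. Then $\pi(\beta) = zp\,\pi(b)$ is divisible by $z$. As $\beta \in E$, it must be zero, so $p\,\pi(b) = 0$. Since $\ker(p) = pM$, we may write $\pi(b) = b_0 + zp\,\pi(b')$ with $b_0 \in \Omega(L) \otimes \ker(p)$ and $b' \in X(\Delta)[z]$. Then $b+\zeta b'$ lies in $E$ and is mapped to $\beta$ by $\zeta$.
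\end{proof}

The following statement is the key step of the proof.

\begin{proposition} \label{prop:Z}
We have $H(Z,D)_{[d]} = 0$ for every $d \le n$.
\end{proposition}

\begin{proof}
Let $\beta = \sum_q z^q\beta_q \in Z$ be a cocycle of weight $d \le n$, where $\beta_q \in Y$. We first show that $\beta$ is a coboundary in $E$. The equations $D\beta = \zeta\beta = 0$ give
\[ \omega\beta_0 = 0, \qquad \rho\beta_q = \omega\beta_{q+1}, \qquad e\beta_0 = 0. \]
The operator $e$ is exact on $X(\Delta)$ and commutes with $\omega$. We may therefore choose $b_0,b_1,\ldots \in X(\Delta)$ successively, so that
\[ eb_0 = \beta_0, \qquad eb_{q+1} = \omega b_q. \]
We view $X(\Delta)$ as a subspace of $X(K)$. The two differentials differ by $x_uy_u$, and multiples of $x_u$ pair to zero with $Y$. Hence (\ref{eq:leibniz}) remains valid on $X(\Delta) \times Y$. Together with (\ref{eq:adjoint}), it gives
\[ \langle eb_q,\beta_q \rangle \ = \ \langle b_q,\rho\beta_q \rangle \ = \ \langle b_q,\omega\beta_{q+1} \rangle \ = \ \langle eb_{q+1},\beta_{q+1} \rangle + \delta\langle b_q,\beta_{q+1} \rangle. \]
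Since $\beta_q=0$ for large $q$, summing over $q$ shows that $\langle \beta_0,\beta_0 \rangle$ is a coboundary in $C(M)$. By Lemmas~\ref{lem:square} and~\ref{lem:Y}, we have $\beta_0 = \omega\alpha$ for some $\alpha \in Y$ of weight $d-2$. Then $\beta + D\alpha = z\beta'$, where $\beta' \in Y[z]$ is a cocycle of weight $d-1<n$. By Lemma~\ref{lem:Y}, $\beta'$ is a coboundary in $Y[z]$, and hence so is $\beta$.

We have shown that $H(Z)_{[d]} \to H(E)_{[d]}$ is zero for $d \le n$. By Lemma~\ref{lem:exact} there is a short exact sequence $0 \to Z \to E \xrightarrow{\zeta} Z \to 0$, which yields the exact sequence
\begin{equation} \label{eq:les}
H(Z)_{[d-1]} \ \longrightarrow \ H(Z)_{[d]} \ \longrightarrow \ H(E)_{[d]} \ \xrightarrow{\ \zeta\ } \ H(Z)_{[d+1]}.
\end{equation}
Its first map is thus surjective for $d \le n$. Since $Z$ vanishes in negative weights, the proof follows by induction on $d$.
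\end{proof}

\begin{lemma} \label{lem:H0}
The complex $E$ has no cohomology in cohomological degree zero.
\end{lemma}

\begin{proof}
Suppose that $b = \sum_{q=0}^l z^qb_q \in E$ is a cocycle of cohomological degree zero, with $b_l \ne 0$. Then $\rho b_l = 0$. We have $\rho(e_F) = \sum_{w \in F \cap N} x_we_{F \sm \{w\}}$, and the monomials which appear here are nonzero and distinct for distinct pairs $(F,w)$. Hence $b_l$ involves only faces $F \in L$. The definition of $E$ now forces $l=0$ and $b = \sum_{F \in L} e_F \otimes m_F$, with $pm_F = 0$.

Given $F \in L$, Lemma~\ref{lem:acyclic} provides $w \in N$ with $F \cup \{w\} \in \Delta$. The coefficient of $e_Fx_w$ in $\omega b = 0$ is $y_wm_F$. Therefore $m_F = [p,y_w]\,m_F = 0$. Thus $b=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:link}]
Proposition~\ref{prop:Z} and the sequence (\ref{eq:les}) show that $H(E)_{[d]} = 0$ for $d<n$. They also show that both maps
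\[ H(E)_{[n]} \ \xrightarrow{\ \zeta\ } \ H(Z)_{[n+1]} \ \longrightarrow \ H(E)_{[n+1]} \]
are injective. Hence $\zeta$ acts injectively on $H(E)_{[d]}$ for all $d \le n$.

Since $\eE$ is free over $S'$, the complex $\eE \otimes^{\mathbf{L}}_A \FF$ is the mapping cone of $\zeta$ on $E$. With subscripts denoting internal degree, we get exact sequences
\[ H^j(E)_i \ \longrightarrow \ B^j_i(\eE) \ \longrightarrow \ H^{j+1}(E)_{i-1} \ \xrightarrow{\ \zeta\ } \ H^{j+1}(E)_i. \]
If $i+2j<n$, then the first term vanishes and the third has weight at most $n$, so $B^j_i(\eE) = 0$. If $j<0$, then the first and third terms vanish, by Lemma~\ref{lem:H0}. This verifies condition (b) of Proposition~\ref{prop:pos}. That proposition and Proposition~\ref{prop:support} now give $\gamma_k(K) \ge \gamma_k(L)$ for every $k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:theta}]
Let $K$ be the homology sphere obtained by attaching to the given ball $\Delta$ the cone over $\partial\Delta$ with a new apex $u$. Since $\Delta$ is flag and $\partial\Delta$ is induced, $K$ is flag. We have $h(K,x) = h(\Delta,x) + x\,h(\partial\Delta,x)$ and hence
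\begin{align*}
\theta(\Delta,x) &= h(K,x) - (1+x)\,h(\lk_K(u),x) \\
&= \sum_i \big( \gamma_i(K) - \gamma_i(\lk_K(u)) \big)\, x^i(1+x)^{n-2i}.
\end{align*}
The proof follows from Theorem~\ref{thm:link}.
\end{proof}

\section{Proof of Theorem~\ref{thm:local}}
\label{sec:local}

This section deduces Theorem~\ref{thm:local} from Corollary~\ref{cor:theta}, along the lines of \cite{JMS19,Ath22}. Let $d_m(x)$ be the local $h$-polynomial of the barycentric subdivision of a simplex with $m$ vertices, where $d_0(x)=1$. It enumerates the derangements in $\mathfrak{S}_m$ by excedances \cite[Proposition~2.4]{Sta92} and hence vanishes only for $m=1$. It is $\gamma$-nonnegative, with center $m/2$, by the case $r=1$ of Theorem~\ref{thm:old}.

Juhnke-Kubitzke, Murai and Sieg \cite[Theorem~4.4]{JMS19} showed that, for every triangulation $\Gamma$ of $2^V$,
\begin{equation} \label{eq:JMS}
\ell_V(\Gamma,x) \ = \ \sum_{F \subseteq V} \theta(\Gamma_F,x)\, d_{n-|F|}(x),
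\end{equation}
with the convention that $\theta(\Gamma_\varnothing,x) = 1$.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
The carrier of a face of $\Gamma$ is the union of the carriers of its vertices. Thus, for nonempty $F \subseteq V$, the ball $\Gamma_F$ is an induced subcomplex of $\Gamma$ and hence is flag. Suppose that all vertices of a face $G \in \Gamma_F$ lie in $\partial\Gamma_F$. Their carriers are proper subsets of $F$ which form a chain, since $\Gamma$ is nested. The union of this chain is a proper subset of $F$, so $G \in \partial\Gamma_F$. Hence $\partial\Gamma_F$ is induced in $\Gamma_F$.

By Corollary~\ref{cor:theta}, $\theta(\Gamma_F,x)$ is $\gamma$-nonnegative with center $|F|/2$. Therefore every summand in (\ref{eq:JMS}) is $\gamma$-nonnegative with center $n/2$. The summand for $F = \varnothing$ is $\ell_V(\sd(2^V),x)$, and the claimed inequalities follow.

They are all equalities if and only if $\theta(\Gamma_F,x) = 0$ for every nonempty $F$ with $|F| \ne n-1$. The coefficient of $x$ in $\theta(\Gamma_F,x)$ is one less than the number of vertices with carrier $F$, so vanishing requires that there be exactly one such vertex. Conversely, if there is exactly one, then it belongs to every facet of $\Gamma_F$, since the boundary is induced. In that case $\Gamma_F$ is the cone over $\partial\Gamma_F$ and $\theta(\Gamma_F,x) = 0$.
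\end{proof}

\section{Remarks and open problems}
\label{sec:rem}

\noindent
1. Flagness cannot be dropped from Theorem~\ref{thm:local}. For $n=4$, a stellar subdivision on a facet keeps a triangulation nested and adds $x+x^2+x^3 = x(1+x)^2 - x^2$ to its local $h$-polynomial. Repeating this operation makes $\xi_2$ negative.

\bigskip
\noindent
2. An \emph{equator} of a flag homology sphere $K$ is an induced subcomplex which is a homology sphere of codimension one. Chudnovsky and Nevo \cite{CN20} showed that their Link Conjecture is equivalent to their Equator Conjecture, which asserts that $\gamma_i(K) \ge \gamma_i(J)$ for every equator $J$ of $K$. Theorem~\ref{thm:link} thus proves the latter as well.

\bigskip
\noindent
3. Postnikov, Reiner and Williams \cite{PRW08} conjectured that the $\gamma$-vector of a flag sphere does not decrease under flag subdivision. We can confirm this whenever the sphere being subdivided is a barycentric subdivision.

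\begin{corollary}
Let $K$ be a homology sphere and $K'$ be a flag triangulation of $\sd(K)$. Then $\gamma_i(K') \ge \gamma_i(\sd(K))$ for every $i$.
\end{corollary}

\begin{proof}
Stanley's locality formula \cite[Theorem~3.2]{Sta92} states that
\[ h(K',x) \ = \ \sum_{G \in K} \ell_G(K'_G,x)\, h(\lk_K(G),x). \]
We substitute (\ref{eq:JMS}) and apply the locality formula once more, to the barycentric subdivision of each link. As in \cite{Ath22}, this gives
\[ h(K',x) \ = \ \sum_{F \in K} \theta(K'_F,x)\, h(\sd(\lk_K(F)),x). \]
Each $K'_F$ is a nested flag triangulation and each $\sd(\lk_K(F))$ is a flag homology sphere. Hence all summands are $\gamma$-nonnegative, with the same center. The summand for $F = \varnothing$ is $h(\sd(K),x)$.
\end{proof}

\medskip
\noindent
4. For flag triangulations which need not be nested, we have the following partial result.

\begin{corollary}
For every flag triangulation $\Gamma$ of $2^V$, every $v \in V$ and every $i$,
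\[ \sum_{v \in F \subseteq V} \xi_i(\Gamma_F) \ \ge \ 0. \]
\end{corollary}

\begin{proof}
Introduce a new vertex $u_w$ for each $w \in V$. Let $K(\Gamma)$ consist of the sets $\{u_w : w \in I\} \cup G$, where $I \subseteq V$ and $G \in \Gamma_{V \sm I}$. By \cite[Sections~4--5]{Ath12}, $K(\Gamma)$ is a flag homology sphere and $\gamma_i(K(\Gamma)) = \sum_{F \subseteq V} \xi_i(\Gamma_F)$. The link of $u_v$ is $K(\Gamma_{V \sm \{v\}})$, so the proof follows from Theorem~\ref{thm:link}.
\end{proof}

The full conjecture of \cite{Ath12} would follow in the same way from the inequalities
\[ \sum_{I \subseteq U} (-1)^{|I|}\, \gamma_i(\lk_K(I)) \ \ge \ 0 \]
for all faces $U$ of a flag homology sphere $K$. These are Choi's theorem for $U = \varnothing$ and Theorem~\ref{thm:link} for $|U|=1$. Do they hold in general? Our argument does not seem to iterate, because the operator $\zeta$ attached to one vertex of $U$ need not preserve the complex $\eE$ attached to another.

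\bigskip
\noindent
5. The proof of Theorem~\ref{thm:local} does not identify a set counted by $\xi_i(\Gamma)$. Is there a combinatorial interpretation, valid for all nested flag triangulations, which specializes to that of Theorem~\ref{thm:old}?

\end{document}
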